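\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Fil}{\mathfrak{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Coinduction of actions of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the continuous homomorphisms $H\to G$ along which continuous actions on topological groups can be coinduced. They are exactly those for which restriction preserves binary coproducts, and they are characterised by a covering condition on neighbourhoods of the identity. For trivial $H$ the condition says that $G$ is locally precompact. For a closed subgroup $H$ of a completely metrizable group it says that $G/H$ is locally compact. It follows that the categories of topological groups and of Hausdorff groups are neither algebraically coherent nor locally algebraically cartesian closed.

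We also show, contrary to a published theorem, that topological groups do not have representable actions: Hilbert space has no split extension classifier.

Some of the negative results are extended to Polish and localic groups.
\end{abstract}

\maketitle

\section{Introduction}

A continuous homomorphism $f:H\to G$ of topological groups is \emph{algebraically exponentiable} if the functor $f^*$, which restricts continuous actions of $G$ on topological groups to actions of $H$, has a right adjoint. It is \emph{coherent} if $f^*$ preserves jointly strongly epimorphic pairs, which is formally weaker. Every homomorphism of discrete groups has both properties, the right adjoint being ordinary coinduction. We shall see that $1\to\ell^2$ has neither.

These notions make sense in any category with finite limits. The category is \emph{locally algebraically cartesian closed} if all its morphisms have the first property (\cite{Gray}, \cite{BournGray}) and \emph{algebraically coherent} if they all have the second (\cite{CGV}). Their status for topological groups is raised among the open problems of Clementino's survey \cite{Clem}. The closest earlier result is due to Darn\'e \cite{Darne}, who constructed coinduction along homomorphisms between locally compact groups; he also showed that it always exists if one works with compactly generated spaces instead. The preprint version of \cite{CGV} lists Hausdorff groups as an example of an algebraically coherent category, and our results show that this is not correct. The continuity of induced actions on free topological groups, a related question, is studied in \cite{Megr} and \cite{TGA}. The second of these has a criterion for locally precompact acting groups, and examples of discontinuity.

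The aim of this paper is to decide both questions for each individual homomorphism. We prove that the two properties are equivalent, and that they hold exactly when $f$ is \emph{locally cobounded}, an intrinsic condition which says roughly that $f$ is open up to a precompact set (Theorem \ref{main}). In one direction we build the coinduced group with no assumption that $G$ is exponentiable as a space. In the other we find two locally convex $G$-modules whose coproduct is not preserved by $f^*$.

We then make the condition explicit. A group $G$ acts continuously on the free topological product of any two $G$-groups if and only if it is locally precompact, so both categorical properties fail for topological groups and for Hausdorff groups. Coinduction from a closed subgroup $H$ of a completely metrizable group $G$ exists if and only if $G/H$ is locally compact.

After that we turn to representability of actions, in the sense of \cite{BJK}. Actions on a locally compact group are representable (\cite{BCM}). The main theorem of \cite{CC} asserts the same for every topological group, and is used in \cite[\S3]{CG}. We give two short counterexamples. The last section carries some of the negative results over to Polish and localic groups.

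\section{Preliminary definitions and the construction of coinduced groups}\label{construction}

Topological groups are Hausdorff only when we say so, and $\Nb(G)$ denotes the set of neighbourhoods of the identity of $G$. Standard facts about topological groups can be found in \cite{AT}. One that we use twice is that for any $U\in\Nb(G)$ there is a continuous left invariant pseudometric $d\leq 1$ on $G$ such that $d(x,1)<1$ implies $x\in U$.

A \emph{$G$-group} is a topological group $X$ with a jointly continuous action $(g,x)\mapsto g\cdot x$ of $G$ by automorphisms. Morphisms of $G$-groups are continuous equivariant homomorphisms. A split epimorphism onto $G$ with kernel $X$ is isomorphic to $X\rtimes G\to G$, where $X\rtimes G$ has the product topology. So $G$-groups form the category of points over $G$, and pullback along $f:H\to G$ is the restriction functor $f^*$. The definitions in the introduction therefore agree with the general categorical ones.

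\begin{lemma}\label{criterion}
An action of $G$ by abstract automorphisms on a topological group $X$ is continuous if and only if
\begin{enumerate}
\item[(a)] each $g\in G$ acts continuously,
\item[(b)] each orbit map $g\mapsto g\cdot x$ is continuous at $1$, and
\item[(c)] for each $W\in\Nb(X)$ there are $V\in\Nb(G)$ and $O\in\Nb(X)$ with $V\cdot O\subseteq W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency use $(gv)\cdot(xy)=g\cdot((v\cdot x)(v\cdot y))$ and let $v$ and $y$ tend to $1$.
\end{proof}

Let $X$ and $X'$ be $G$-groups. Consider the group topologies on the abstract free product $X*X'$ for which the two injections and the action of $G$ are continuous. Their supremum is another such topology, and it gives the coproduct $X+_GX'$ of $G$-groups. Thus $X+_1X'$ is the usual free topological product. Writing $X+_HX'$ for $f^*X+_Hf^*X'$, the \emph{comparison map}
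\[
X+_HX'\longrightarrow f^*(X+_GX')
\]
is the identity on underlying groups.

\begin{lemma}\label{formal}
If $f$ is algebraically exponentiable then it is coherent. If $f$ is coherent then all comparison maps are homeomorphisms.
\end{lemma}
\begin{proof}
Both statements are formal; compare \cite{CGV}. A right adjoint preserves monomorphisms, so its left adjoint preserves jointly strongly epimorphic pairs. The injections of a coproduct form such a pair, and their images under $f^*$ factor through the comparison map, which is a monomorphism.
\end{proof}

Here is the condition that will turn out to be equivalent to all of these.

\begin{definition}\label{cobounded}
A \emph{gauge} on $G$ consists of a neighbourhood $U\in\Nb(G)$ and a family of neighbourhoods $U_g\in\Nb(G)$, indexed by $g\in G$. Its \emph{cells} are the sets
\[
gU\cap U_gk\qquad(g,k\in G).
\]
Given $f:H\to G$, we say that $N\in\Nb(H)$ \emph{controls} $V\in\Nb(G)$ if every gauge has finitely many cells $K_1,\dots,K_m$ such that
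\[
V\subseteq f(N)(K_1\cup\dots\cup K_m).
\]
The homomorphism $f$ is \emph{locally cobounded} if every $N\in\Nb(H)$ controls some $V\in\Nb(G)$.
\end{definition}

The cells are obtained by taking a left uniform cover and cutting each member by a right uniform cover, as in the derivative construction of Ginsburg and Isbell \cite{GI}. Any open homomorphism is locally cobounded. If $N$ controls $V$ then it controls every smaller neighbourhood. Also, the gauge with $U=G$ and $U_g=V'$ shows that
\begin{equation}\label{onesided}
\text{for each }V'\in\Nb(G)\text{ there is a finite }F\subseteq G\text{ with }V\subseteq f(N)V'F.
\end{equation}

For the rest of this section $f$ is locally cobounded and $Y$ is an $H$-group. We start from the abstract coinduced group
\[
C=\{\varphi:G\to Y\mid \varphi(f(h)s)=h\cdot\varphi(s)\text{ for all }h\in H,\ s\in G\},
\]
with pointwise multiplication and the action $(g\cdot\varphi)(s)=\varphi(sg)$. For $S\subseteq G$ and $W\subseteq Y$ put $[S,W]=\{\varphi\in C\mid\varphi(S)\subseteq W\}$, and note that $[Sg,W]=g^{-1}\cdot[S,W]$.

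Given $W\in\Nb(Y)$, call $V\in\Nb(G)$ \emph{$W$-admissible} if there are $N\in\Nb(H)$ and $W_1\in\Nb(Y)$ such that $N\cdot W_1\subseteq W$ and $N$ controls $V$. Every $W$ has an admissible $V$, because $H$ acts continuously on $Y$ and $f$ is locally cobounded. Let $\Fil$ be the filter on $C$ generated by the sets
\[
[Vg,W]\qquad(W\in\Nb(Y),\ V\text{ is $W$-admissible},\ g\in G).
\]
It is invariant under $G$.

\begin{lemma}\label{filter}
\begin{enumerate}
\item[(i)] If $V$ is $W$-admissible then there is $W_1\in\Nb(Y)$ with the following property: for every $V'\in\Nb(G)$ there is a finite $F\subseteq G$ such that $\bigcap_{k\in F}[V'k,W_1]\subseteq[V,W]$.
\item[(ii)] $\Fil$ is also generated by the sets $[Vg,W^3]$ with $W$ symmetric and $V$ $W$-admissible. Hence each $\Phi\in\Fil$ contains $\Psi\Psi^{-1}$ for some $\Psi\in\Fil$.
\item[(iii)] For each $\Phi\in\Fil$ there are $L\in\Nb(G)$ and $\Psi\in\Fil$ with $L\cdot\Psi\subseteq\Phi$.
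\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $N$ and $W_1$ witness admissibility and take $F$ from (\ref{onesided}). If $\varphi(V'F)\subseteq W_1$ then $\varphi(V)\subseteq N\cdot W_1\subseteq W$.

(ii) In (i), choose a symmetric $W_2\in\Nb(Y)$ with $W_2^3\subseteq W_1$ and let $V'$ be $W_2$-admissible. Then $[V,W]$ contains $\bigcap_{k\in F}[V'k,W_2^3]$, and translation gives the first claim. The second follows because $[Vg,W][Vg,W]^{-1}\subseteq[Vg,W^3]$ for symmetric $W$.

(iii) The property is preserved by finite intersections and by translation, so we can take $\Phi=[V,W]$ with $V$ $W$-admissible. With $W_1$ as in (i), choose $V'$ such that $V'V'$ is $W_1$-admissible, and let $F$ be given by (i). Choose $L$ with $kL\subseteq V'k$ for all $k\in F$, and put $\Psi=\bigcap_{k\in F}[V'V'k,W_1]$. For $l\in L$, $\psi\in\Psi$ and $k\in F$ we have $(l\cdot\psi)(V'k)=\psi(V'kl)\subseteq W_1$. So $l\cdot\psi\in[V,W]$.
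\end{proof}

Say that $\varphi\in C$ \emph{normalises} $\Fil$ if $\varphi\Phi\varphi^{-1}$ and $\varphi^{-1}\Phi\varphi$ belong to $\Fil$ for all $\Phi\in\Fil$. So far only (\ref{onesided}) has been used. The full strength of Definition \ref{cobounded} is needed to show that there are enough such elements.

\begin{lemma}\label{test}
Let $X$ be a $G$-group and $u:f^*X\to Y$ a morphism of $H$-groups. Define an equivariant homomorphism $\tilde u:X\to C$ by $\tilde u(x)(s)=u(s\cdot x)$. Then
\begin{enumerate}
\item[(i)] $\tilde u^{-1}(\Phi)\in\Nb(X)$ for every $\Phi\in\Fil$, and
\item[(ii)] $\tilde u(x)$ normalises $\Fil$ for every $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By equivariance it is enough to treat $\Phi=[V,W]$ with $V$ $W$-admissible. Take $W_1$ as in Lemma \ref{filter}(i). There are $V'\in\Nb(G)$ and $O\in\Nb(X)$ with $u(V'\cdot O)\subseteq W_1$. If $F$ is the corresponding finite set, then $\tilde u$ maps $\bigcap_{k\in F}k^{-1}\cdot O$ into $[V,W]$.

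(ii) Put $\varphi=\tilde u(x)$. Let $W$ be symmetric and let $V$ be $W$-admissible, witnessed by $N$ and $W_1$. We find $\Psi\in\Fil$ with $\varphi\Psi\varphi^{-1}\subseteq[V,W^3]$. This suffices, by Lemma \ref{filter}(ii), because we may replace $x$ by $g\cdot x$ or by $g\cdot x^{-1}$.

By (i) there is $O\in\Nb(X)$ with $u(V\cdot O)\subseteq W$. Choose $U\in\Nb(G)$ such that $(r^{-1}\cdot x)x^{-1}\in O$ for all $r\in U$. Then
\begin{equation}\label{slow}
\varphi(sr^{-1})\varphi(s)^{-1}=u\bigl(s\cdot((r^{-1}\cdot x)x^{-1})\bigr)\in W\qquad(s\in V,\ r\in U).
\end{equation}
For each $g\in G$ choose $W_g\in\Nb(Y)$ with $\varphi(g)W_g\varphi(g)^{-1}\subseteq W_1$, and choose a $W_g$-admissible $U_g$. This defines a gauge, so there are finitely many pairs $(g_i,k_i)$ with $V\subseteq f(N)\bigcup_i(g_iU\cap U_{g_i}k_i)$. Put
\[
\Psi=\bigcap_i[U_{g_i}k_i,W_{g_i}]\in\Fil.
\]
Let $\psi\in\Psi$ and $s\in V$. Write $s=f(n)t$, where $n\in N$ and $t=g_ir\in U_{g_i}k_i$ with $r\in U$. Since $sr^{-1}=f(n)g_i$, (\ref{slow}) gives $\varphi(s)=w^{-1}(n\cdot\varphi(g_i))$ for some $w\in W$. Also $\psi(s)=n\cdot\psi(t)$ and $\psi(t)\in W_{g_i}$. Therefore
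\[
\varphi(s)\psi(s)\varphi(s)^{-1}
=w^{-1}\Bigl(n\cdot\bigl(\varphi(g_i)\psi(t)\varphi(g_i)^{-1}\bigr)\Bigr)w\in W(N\cdot W_1)W\subseteq W^3.\qedhere
\]
\end{proof}

\begin{proposition}\label{sufficient}
A locally cobounded homomorphism $f$ is algebraically exponentiable. The right adjoint of $f^*$ sends Hausdorff $H$-groups to Hausdorff $G$-groups.
\end{proposition}
\begin{proof}
The elements that normalise $\Fil$ form a $G$-invariant subgroup $C_0$ of $C$. By Lemma \ref{filter}(ii), the trace of $\Fil$ on $C_0$ is the filter of identity neighbourhoods of a group topology, and each $g\in G$ acts on $C_0$ by a homeomorphism. Let $RY$ consist of those $\varphi\in C_0$ whose orbit map $G\to C_0$ is continuous. This is a $G$-invariant subgroup, and it is a $G$-group by Lemmas \ref{criterion} and \ref{filter}(iii). If $Y$ is Hausdorff then so is $RY$, because every $\varphi\in[Vg,W]$ has $\varphi(g)\in W$.

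The evaluation $\varepsilon(\varphi)=\varphi(1)$ is an $H$-equivariant homomorphism $RY\to Y$. It is continuous since it maps $[V,W]$ into $W$. Let $u:f^*X\to Y$ be a morphism. By Lemma \ref{test}, $\tilde u$ is a continuous map into $C_0$. As it is equivariant, it lands in $RY$. Clearly $\varepsilon\tilde u=u$. Any equivariant $v:X\to RY$ with $\varepsilon v=u$ satisfies $v(x)(s)=\varepsilon(v(s\cdot x))=u(s\cdot x)$, and so equals $\tilde u$. Thus $\varepsilon$ has the universal property of a counit.
\end{proof}

\section{Coproducts that restriction does not preserve}\label{converse}

To prove the converse we have to turn a failure of Definition \ref{cobounded} into a pair of $G$-groups. The first will be a normed space, which detects the left hand part $gU$ of a cell. The second will be a space of functions, which detects the right hand part $U_gk$. Vector spaces are real throughout.

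\begin{lemma}\label{normed}
Let $(U^j)_{j\in I}$ be a family in $\Nb(G)$. There is a normed space $A$, with a continuous action of $G$ by linear isometries, and there are vectors $a_j\in A$ such that
\[
\|t\cdot a_j-g\cdot a_{j'}\|<4\quad\text{implies}\quad j=j'\text{ and }t\in gU^j.
\]
\end{lemma}
\begin{proof}
Choose continuous left invariant pseudometrics $d_j\leq1$ such that $d_j(x,1)<1$ implies $x\in U^j$. Let $G$ act on $\ell^\infty(I\times G)$ by $(g\cdot a)(j,x)=a(j,xg)$. Define $a_j(j,x)=4(1-d_j(x,1))$, and let $a_j$ vanish outside $\{j\}\times G$. Then $\|t\cdot a_j-g\cdot a_j\|=4d_j(t,g)$, and $\|t\cdot a_j-g\cdot a_{j'}\|=4$ for $j\neq j'$. Take $A$ to be the linear span of the orbits of the $a_j$. The action on $A$ is continuous by Lemma \ref{criterion}.
\end{proof}

For a topological group $P$, let $P$ act on real functions on $P$ by $(q\cdot\psi)(p)=\psi(pq)$. Let $E(P)$ be the invariant subspace of bounded functions $\psi$ such that $\|q\cdot\psi-\psi\|_\infty\to0$ as $q\to1$. If $p$ is not in the closure of a set $S\subseteq P$, then some $\psi\in E(P)$ vanishes on $S$ and has $\psi(p)=1$: take $\psi=1-d(p,-)$ for a suitable left invariant pseudometric $d\leq 1$.

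Given a family $\mathcal S$ of subsets of $P$, write $E_{\mathcal S}$ for $E(P)$ with the locally convex topology defined by the seminorms $\|\psi\|_S=\sup_S|\psi|$, for $S\in\mathcal S$.

\begin{lemma}\label{functions}
Let $\theta:Q\to P$ be a continuous homomorphism. Suppose that $\mathcal S$ is closed under right translation by $\theta(Q)$, and that for each $S\in\mathcal S$ there is $L\in\Nb(Q)$ with $S\theta(L)\in\mathcal S$. Then $Q$ acts continuously on $E_{\mathcal S}$ through $\theta$.
\end{lemma}
\begin{proof}
We have $\|\theta(q)\cdot\psi\|_S=\|\psi\|_{S\theta(q)}$. This gives conditions (a) and (c) of Lemma \ref{criterion}. Condition (b) holds by the definition of $E(P)$.
\end{proof}

The next lemma is needed only so that the result applies to Hausdorff groups as well.

\begin{lemma}\label{hausdorff}
If $A$ and $E$ are Hausdorff locally convex spaces with continuous linear actions of $G$, then $A+_GE$ is Hausdorff.
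\end{lemma}
\begin{proof}
Let $A'$ and $E'$ be the continuous duals. Let $\Gamma$ be the group of functions $\gamma:A'\times E'\to SL_2(\R)$ that are bounded on every product of two equicontinuous sets. With the topology of uniform convergence on these products it is a Hausdorff topological group. Let $G$ act by $(g\cdot\gamma)(\lambda,\mu)=\gamma(\lambda\circ g,\mu\circ g)$. There are continuous equivariant homomorphisms $A\to\Gamma$ and $E\to\Gamma$, sending $a$ and $e$ to the functions
\[
(\lambda,\mu)\mapsto\begin{pmatrix}1&\lambda(a)\\0&1\end{pmatrix}
\quad\text{and}\quad
(\lambda,\mu)\mapsto\begin{pmatrix}1&0\\\mu(e)&1\end{pmatrix}.
\]
Let $\Gamma_0$ be the subgroup that their images generate. If $D$ is an equicontinuous set of functionals then so is each $D\circ g$, and so is $D\circ V$ for some $V\in\Nb(G)$. Hence conditions (a) and (c) of Lemma \ref{criterion} hold for $\Gamma_0$. Condition (b) holds on generators, and therefore on $\Gamma_0$. So we have a morphism $A+_GE\to\Gamma_0$ into a Hausdorff $G$-group.

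It is injective by the usual ping-pong argument. Take a nonempty reduced word. By the Hahn--Banach theorem there are $\lambda$ and $\mu$ that do not vanish on any of its letters from $A$ and $E$ respectively. After scaling, all these values have modulus at least $3$. Acting on $\R^2$, the resulting upper triangular matrices send nonzero vectors $(x,y)$ with $|x|\leq|y|$ to vectors with $|x|>|y|$, and the lower triangular ones do the reverse. So the word does not fix $(1,1)$.
\end{proof}

\begin{proposition}\label{necessary}
If $f:H\to G$ is not locally cobounded, then there are Hausdorff locally convex spaces $A$ and $E$, with continuous linear actions of $G$, such that the comparison map $A+_HE\to f^*(A+_GE)$ is not a homeomorphism.
\end{proposition}
\begin{proof}
Fix $N\in\Nb(H)$ that controls no neighbourhood. For each $V\in\Nb(G)$ fix a gauge $(U^V,(U^V_g)_{g\in G})$ that witnesses this. Apply Lemma \ref{normed} to the family $(U^V)$ to obtain $A$ and vectors $a_V$.

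We attach a neighbourhood $U(a)\in\Nb(G)$ to each $a\in A$. If there is a pair $(V,g)$ with $\|a-g\cdot a_V\|<2$, choose one, call it $(V(a),g(a))$, and put $U(a)=U^{V(a)}_{g(a)}$. Otherwise put $U(a)=G$.

Let $P=A\rtimes G$ and $Q=A\rtimes H$, with multiplication $(a,g)(a',g')=(a+g\cdot a',gg')$. Define $\theta:Q\to P$ by $\theta(a,h)=(a,f(h))$, and put
\[
M=\{(b,n)\in Q\mid \|b\|<1,\ n\in N\}.
\]
We use two families of subsets of $P$.
\begin{itemize}
\item $\mathcal S_0$ consists of the sets $\theta(Dq)$, where $q\in Q$ and $D\subseteq Q$ satisfies $DL\subseteq M$ for some $L\in\Nb(Q)$.
\item $\mathcal S_1$ consists of the sets $\theta(M)(\{a\}\times Jk)$, where $a\in A$, $k\in G$ and $J\subseteq G$ satisfies $JL\subseteq U(a)$ for some $L\in\Nb(G)$.
\end{itemize}
The first family satisfies the hypotheses of Lemma \ref{functions} for $\theta$. Indeed, given $D$ and $L$, choose $L_1$ with $L_1L_1\subseteq L$. Then $Dq(q^{-1}L_1q)=(DL_1)q$, and $DL_1$ is again a permitted set. In the same way $\mathcal S_1$ satisfies the hypotheses for the inclusion $G\to P$. So $Q$ acts continuously on $E_0=E_{\mathcal S_0}$ and $G$ acts continuously on $E=E_{\mathcal S_1}$.

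Taking $J=\{1\}$ shows that $\mathcal S_1$ covers $P$, so that $E$ is Hausdorff. It also shows that each member of $\mathcal S_0$ lies in a member of $\mathcal S_1$, so that the identity $E\to E_0$ is continuous. Since $\{1\}\in\mathcal S_0$, evaluation at $1\in P$ is continuous on $E_0$.

The group $Y=E_0\rtimes A$ is the kernel of $E_0\rtimes Q\to H$ and is therefore an $H$-group. The evident maps $A\to Y$ and $E\to Y$ are morphisms of $H$-groups, and they induce a morphism $\kappa:A+_HE\to Y$. Suppose that the comparison map is a homeomorphism. Then $\kappa$ is continuous on the $G$-group $Z=A+_GE$. So there are $V\in\Nb(G)$ and $O\in\Nb(Z)$ with
\begin{equation}\label{bound}
\kappa(V\cdot O)\subseteq\{(\psi,a)\in Y\mid|\psi(1)|<1\}.
\end{equation}
We derive a contradiction by testing this on conjugates by $a_V$.

The map $E\to Z$ given by $\psi\mapsto a_V\psi a_V^{-1}$ is continuous. Hence there are finitely many members
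\[
S_i=\theta(M)(\{c_i\}\times J_ik_i)
\]
of $\mathcal S_1$ such that $a_V\psi a_V^{-1}\in O$ whenever $\psi$ vanishes on $\bigcup_iS_i$. Let $s\in V$ and put $p=(s\cdot a_V,s)\in P$. For every $\psi$ we have
\[
\kappa\bigl(s\cdot(a_V\psi a_V^{-1})\bigr)
=\kappa\bigl((s\cdot a_V)(s\cdot\psi)(s\cdot a_V)^{-1}\bigr)=(p\cdot\psi,0).
\]
By (\ref{bound}), $|\psi(p)|<1$ for every $\psi$ that vanishes on $\bigcup_iS_i$. So $p$ is in the closure of some $S_i$.

Choose $L\in\Nb(G)$ with $J_ik_iL\subseteq U(c_i)k_i$. The closure of $S_i$ lies in the product of $S_i$ with any identity neighbourhood of $P$. We can therefore write
\[
(s\cdot a_V,s)=(b,f(n))\,(c_i,jk_i)\,(b',l),
\]
where $\|b\|<1$, $\|b'\|<1$, $n\in N$, $j\in J_i$ and $l\in L$. Put $t=jk_il$. The second coordinates give $s=f(n)t$, and $t\in U(c_i)k_i$. The first coordinates give
\[
t\cdot a_V=f(n)^{-1}\cdot b+c_i+jk_i\cdot b',
\]
so $\|t\cdot a_V-c_i\|<2$. Consequently the pair $(V(c_i),g(c_i))$ is defined, and
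\[
\|t\cdot a_V-g(c_i)\cdot a_{V(c_i)}\|<4.
\]
By Lemma \ref{normed}, $V(c_i)=V$ and $t\in g(c_i)U^V$. Thus
\[
t\in g(c_i)U^V\cap U^V_{g(c_i)}k_i .
\]
This is a cell of the gauge chosen for $V$, and it depends only on $i$. As $s\in V$ was arbitrary, $V$ lies in the product of $f(N)$ with finitely many cells of that gauge. This contradicts the choice of the gauge.
\end{proof}

The two propositions combine to give the main result.

\begin{theorem}\label{main}
For a continuous homomorphism $f:H\to G$ the following are equivalent:
\begin{enumerate}
\item $f$ is locally cobounded;
\item $f$ is algebraically exponentiable;
\item $f$ is coherent;
\item $f^*$ preserves binary coproducts.
\end{enumerate}
If $G$ and $H$ are Hausdorff, the equivalence also holds when (2), (3) and (4) are interpreted in the category of Hausdorff groups.
\end{theorem}
\begin{proof}
Proposition \ref{sufficient}, Lemma \ref{formal} and Proposition \ref{necessary} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$.

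For Hausdorff groups, (1) implies (2) by the last sentence of Proposition \ref{sufficient}, and (2) implies (3) and (4) formally. If (1) fails, take $A$ and $E$ from Proposition \ref{necessary}. By Lemma \ref{hausdorff} the groups $A+_GE$ and $A+_HE$ are Hausdorff, so they are also the coproducts among Hausdorff $G$-groups and $H$-groups. The comparison map is a monomorphism and is not invertible. Hence (3) and (4) both fail.
\end{proof}

\section{Recognising locally cobounded homomorphisms}

\subsection{Recognition: locally precompact groups}
A subset $K$ of $G$ is \emph{precompact} if for each $U\in\Nb(G)$ there is a finite set $F$ with $K\subseteq FU\cap UF$. The group is \emph{locally precompact} if it has a precompact identity neighbourhood. For a Hausdorff group this means that it is a subgroup of a locally compact group.

\begin{proposition}\label{precompact}
If $G$ is locally precompact then every $f:H\to G$ is locally cobounded. Conversely, if $f$ is locally cobounded and $H$ is locally precompact then so is $G$.
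\end{proposition}
\begin{proof}
Let $V\in\Nb(G)$ be precompact and take any gauge. Cover $V$ by finitely many sets $gU$, and for each of these $g$ cover $V$ by finitely many sets $U_gk$. Then $V$ is covered by finitely many cells, so every $N$ controls $V$.

Conversely, let a precompact $N$ control $V$; we may assume that $V$ is symmetric. Given $U\in\Nb(G)$, choose $U_1$ with $U_1U_1\subseteq U$. There are a finite set $F_1$ with $f(N)\subseteq U_1F_1$ and a neighbourhood $U_2$ with $F_1U_2\subseteq U_1F_1$. By (\ref{onesided}) there is a finite $F_2$ such that
\[
V\subseteq f(N)U_2F_2\subseteq U_1F_1U_2F_2\subseteq UF_1F_2 .
\]
Taking inverses gives the covers on the other side, so $V$ is precompact.
\end{proof}

Applying Theorem \ref{main} to $1\to G$, we obtain:

\begin{theorem}\label{absolute}
For a topological group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is locally precompact;
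\item the forgetful functor from $G$-groups to topological groups has a right adjoint;
\item $G$ acts continuously on the free topological product of any two $G$-groups;
\item every homomorphism into $G$ is algebraically exponentiable.
\end{enumerate}
In particular, the categories of topological groups and of Hausdorff groups are neither algebraically coherent nor locally algebraically cartesian closed.
\end{theorem}

The situation for $G$-spaces is different. There the forgetful functor has a right adjoint exactly when $G$ is exponentiable as a space; see \cite[Proposition 2.15]{Chir}. So the group $\mathbb Q$, with its usual topology, has cofree $G$-groups but does not have all cofree $G$-spaces.

\subsection{Recognition: completely metrizable groups}
When $G$ is completely metrizable, gauges can be replaced by arbitrary open covers. Let $d$ be a compatible left invariant metric on such a group and put $d'(x,y)=d(x^{-1},y^{-1})$. We use the standard fact that the metric $\rho=d+d'$ is complete (see \cite{AT}).

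\begin{proposition}\label{covers}
Consider the following condition on $f:H\to G$.
\begin{itemize}
\item[$(*)$] For each $N\in\Nb(H)$ there is $V\in\Nb(G)$ such that every open cover of $G$ has finitely many members $O_1,\dots,O_m$ with $V\subseteq f(N)(O_1\cup\dots\cup O_m)$.
\end{itemize}
It implies that $f$ is locally cobounded. The converse holds if $G$ is completely metrizable.
\end{proposition}
\begin{proof}
The first claim holds because the interiors of the cells $gU\cap U_gg$ cover $G$.

For the converse, given $N$, choose a symmetric $M_0\in\Nb(H)$ with $M_0^2\subseteq N$, and let $M_0$ control $V$. Fix an open cover $\mathcal O$ of $G$. For $M\in\Nb(H)$, call a set $T\subseteq G$ \emph{$M$-large} if it is not contained in $f(M)O$ for any finite union $O$ of members of $\mathcal O$. Suppose, for a contradiction, that $V$ is $N$-large.

Call $(T,M,k)$ a \emph{stage} if $M\in\Nb(H)$ is symmetric, $T$ is $M^2$-large, $k\in G$, and $Tk^{-1}$ lies in a neighbourhood controlled by $M$. Thus $(V,M_0,1)$ is a stage. We claim that for any stage $(T,M,k)$ and any $\delta>0$ there is a stage $(T',M',k')$ such that $T'\subseteq f(M)T$ and $f(M')T'$ has $\rho$-diameter at most $8\delta$.

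Let $B=\{x\mid d(x,1)<\delta\}$, which is symmetric, and put $U=kBk^{-1}$. For each $g\in G$ choose a symmetric $M_g\in\Nb(H)$ with
\[
M_g^2\subseteq M\quad\text{and}\quad f(M_g)\subseteq B\cap(gk)B(gk)^{-1}.
\]
Choose $U_g\subseteq B$ controlled by $M_g$. This gauge has finitely many cells $K_i$ with $T\subseteq f(M)\bigcup_iK_ik$. Put $T^i=K_ik\cap f(M)T$. As $M$ is symmetric, $T\subseteq f(M)\bigcup_iT^i$. Since $T$ is $M^2$-large, some $T^i$ is $M$-large. Call it $T'$, let the corresponding cell be $gU\cap U_gl$, and put $M'=M_g$ and $k'=lk$. Then $(T',M',k')$ is a stage, and
\[
f(M')T'\subseteq gkB^2\cap B^2k'.
\]
The set $gkB^2$ has $d$-diameter at most $4\delta$, and $B^2k'$ has $d'$-diameter at most $4\delta$. This proves the claim.

Iterating, we obtain stages $(T_n,M_n,k_n)$ for $n\geq1$ such that $D_n=f(M_n)T_n$ contains $T_n\cup T_{n+1}$ and has diameter at most $2^{-n}$. Large sets are nonempty, so we can choose $x_n\in T_n$. The sequence $(x_n)$ is Cauchy, and its limit lies in some $O\in\mathcal O$. Then $T_n\subseteq O$ for all sufficiently large $n$, although $T_n$ is $M_n^2$-large. This is the required contradiction.
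\end{proof}

\begin{theorem}\label{subgroup}
Let $H$ be a closed subgroup of a topological group $G$. If $G/H$ is locally compact then the inclusion $H\to G$ is algebraically exponentiable. If $G$ is completely metrizable then the converse holds.
\end{theorem}
\begin{proof}
We use the open quotient map $\pi:G\to H\backslash G$. Its codomain is a regular Hausdorff homogeneous space, homeomorphic to $G/H$.

Suppose that this space is locally compact and let $N\in\Nb(H)$. Choose an open $V_1\in\Nb(G)$ with $V_1V_1^{-1}\cap H\subseteq N$, and a compact neighbourhood $K\subseteq\pi(V_1)$ of $\pi(1)$. Put $V=V_1\cap\pi^{-1}(K)$. Any open cover of $G$ has finitely many members $O_i$ such that the sets $\pi(O_i\cap V_1)$ cover $K$. Each $s\in V$ is then of the form $ho$ with $h\in H$ and $o\in O_i\cap V_1$ for some $i$, and $h=so^{-1}\in N$. So $(*)$ holds.

Conversely, suppose that $(*)$ holds and take $V$ for $N=H$. Then every open cover of $H\backslash G$ has a finite subfamily covering $\pi(V)$. By regularity the closure of $\pi(V)$ is compact. Now apply Proposition \ref{covers} and Theorem \ref{main}.
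\end{proof}

For instance, coinduction exists from the stabiliser of a point to the homeomorphism group of the circle, although neither group is locally precompact. The next example shows that for a general homomorphism the answer is not determined by the closure of the image.

\begin{example}
A bounded operator $f:H\to G$ between Banach spaces is algebraically exponentiable, as a homomorphism of additive groups, if and only if its range has finite codimension. In particular the dense inclusion $\ell^1\to\ell^2$ is not.
\end{example}
\begin{proof}
If $f(H)+L=G$ with $L$ finite dimensional, then $H\oplus L\to G$ is open. So $f(N)+K$ is a neighbourhood of $0$ for every $N\in\Nb(H)$, where $K$ is the compact unit ball of $L$. This gives $(*)$.

Conversely, write $B_r$ for open balls about $0$. By (\ref{onesided}) there are $r>0$ and a finite set $F$ with $B_r\subseteq f(B_1)+B_{r/2}+F$. Let $q$ be the quotient of $G$ by the span of $F$. Then $B_r\subseteq qf(B_1)+B_{r/2}$ in the quotient. Successive approximation, as in the proof of the open mapping theorem, shows that $qf$ is surjective.
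\end{proof}

\section{Topological groups whose actions are not representable}\label{classifiers}

Let $X$ be a $K$-group. A continuous action of a group $G$ on $X$ \emph{factors through $K$} if it is the restriction of the action of $K$ along a continuous homomorphism $G\to K$. The group $K$ is a \emph{split extension classifier} for $X$ if every continuous action on $X$ by automorphisms factors through $K$ in a unique way. A category is \emph{action representable} if all its objects have split extension classifiers. Our examples violate the existence of the factorisation, so uniqueness plays no part.

\begin{proposition}\label{hilbert}
There are continuous linear actions of $\{\pm1\}^{\mathbb N}$ and of $\mathbb Z$ on the Hilbert space $X=\ell^2\oplus\ell^2$ that do not both factor through any topological group acting continuously on $X$.
\end{proposition}
\begin{proof}
Let $\{\pm1\}^{\mathbb N}$ act by changing the signs of the coordinates of the first summand. This action is isometric and has continuous orbit maps, so it is continuous. Let the generator of $\mathbb Z$ act by $(x,y)\mapsto(x+y,y)$.

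Suppose that both actions factor through $K$. Let $s_n\in K$ be the image of the $n$th sign change and let $t\in K$ be the image of the generator. Then $s_n\to1$, so $c_n=s_nts_nt^{-1}\to1$. Hence $c_n^m\to1$ as $n\to\infty$, for each fixed $m$. Direct calculation gives
\[
c_n^m\cdot(x,y)=(x-2my_ne_n,\,y),
\]
where $e_n$ is the $n$th basis vector. There are $V\in\Nb(K)$ and $\delta>0$ such that $V$ maps the closed ball of radius $\delta$ into the unit ball. Choose $m$ with $2m\delta>1$, and then $n$ with $c_n^m\in V$. The vector $c_n^m\cdot(0,\delta e_n)$ has norm greater than $1$, a contradiction.
\end{proof}

The second example is a version for groups of the classical argument that the endomorphisms of a non-normable space have no vector topology making evaluation continuous; see \cite{Maissen}.

\begin{proposition}\label{nonnormable}
Let $X$ be a Hausdorff locally convex space and let $K$ act continuously on $X$. If every faithful continuous linear action of $\R$ on $X$ factors through $K$, then $X$ is normable.
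\end{proposition}
\begin{proof}
We may assume $X\neq0$. Choose $x_0\in X$ and $\lambda_0\in X'$ with $\lambda_0(x_0)=1$. There are $V\in\Nb(K)$ and a convex $O\in\Nb(X)$ such that $|\lambda_0|\leq1$ on $V\cdot O$, and in particular on $O$. For a nonzero $\lambda\in X'$ with $\lambda(x_0)=0$, the formula $t\cdot x=x+t\lambda(x)x_0$ defines a faithful continuous action of $\R$. It factors through $K$, so some $t\neq0$ acts as an element of $V$. Hence $|\lambda_0+t\lambda|\leq1$ on $O$, and $\lambda$ is bounded on $O$.

These functionals, together with $\lambda_0$, span $X'$. So $O$ is weakly bounded, and therefore bounded by Mackey's theorem. By Kolmogorov's criterion $X$ is normable.
\end{proof}

\begin{theorem}
The categories of topological groups and of Hausdorff groups are not action representable. Neither $\ell^2$ nor any non-normable Hausdorff locally convex space has a split extension classifier in either category.
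\end{theorem}

This is immediate from the two propositions, and it contradicts the main theorem of \cite{CC}. The proof of Proposition \ref{nonnormable} also shows that real topological Lie algebras are not action representable. One regards $X=\R^{\mathbb N}$ as an abelian Lie algebra and lets the Lie algebra $\R$ act by $t\cdot x=t\lambda(x)x_0$.

A further consequence concerns the normalizers studied in \cite{CG}. By a \emph{normalizer} of a monomorphism we mean a terminal object among its factorisations as a kernel followed by a monomorphism.

\begin{corollary}
Some monomorphism of topological groups has no normalizer.
\end{corollary}
\begin{proof}
Let $X=\R^{\mathbb N}$ and let $B$ be the abstract group $X\rtimes\mathrm{Aut}(X)$ with the indiscrete topology. Suppose that $X\to K\to B$ is a normalizer of $X\to B$. Then $K$ acts continuously on $X$ by conjugation. Each faithful continuous action of $\R$ on $X$ gives another factorisation $X\to X\rtimes\R\to B$. So there is a morphism $X\rtimes\R\to K$ under $X$, and the action factors through $K$. This contradicts Proposition \ref{nonnormable}.
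\end{proof}

\section{Extending to Polish and localic groups}

Since localic groups are always complete (\cite{BV}) and contain the Polish groups as a full subcategory, it is natural to ask whether either of these categories behaves better. Two facts allow counterexamples to be transferred. First, finite products of Polish spaces agree with their localic products, so Polish groups and their continuous actions on Polish groups are also localic groups and localic actions; see \cite{IKPR} and \cite{Chen}. Second, the functor that takes a locale to its space of points preserves finite products and recovers each Polish space. It therefore sends a localic action to a continuous action of topological groups. In both categories split epimorphisms correspond to actions by the same semidirect product formula as before.

\begin{proposition}
The categories of Polish groups and of localic groups are neither action representable nor locally algebraically cartesian closed.
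\end{proposition}
\begin{proof}
The groups in Proposition \ref{hilbert} are Polish. A split extension classifier for $X$ in either category would give, on taking points, a topological group through which both actions factor.

For the second claim let $G=\R^{\mathbb N}$, and let $X_n$ be $\R$ with the action $g\cdot x=e^{g_n}x$. Suppose that restriction along $1\to G$ has a right adjoint. Evaluate it at $\R$ and take points. This gives a topological $G$-group $R$, a continuous homomorphism $\varepsilon:R\to\R$, and morphisms $v_n:X_n\to R$ such that each $\varepsilon v_n$ is the identity. There are $V\in\Nb(G)$ and $O\in\Nb(R)$ with $|\varepsilon|<1$ on $V\cdot O$. For large $n$, $V$ contains the whole of the $n$th coordinate axis. Fix such an $n$ and choose $x\neq0$ with $v_n(x)\in O$. Then $|e^tx|<1$ for all real $t$, which is false.
\end{proof}

We do not know whether the full characterisation of Theorem \ref{main} has an analogue for localic groups.

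\end{document}
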